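\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\trop}{\mathrm{trop}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Realizing tropical Lagrangian multi-sections]{A short proof of the realization theorem for 2-fold tropical Lagrangian multi-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

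\begin{abstract}
Oh and Suen proved that an $N$-generic 2-fold tropical Lagrangian multi-section over a complete 2-dimensional fan is realized by an unobstructed Lagrangian multi-section when $N\geq 3$. We give a short proof by calculus in the plane. The local model has potential $\frac23\re(\xi_2+iP(\xi_1))^{3/2}$, where $P$ is a Chebyshev polynomial, and a radial rescaling attaches it to the tropical data. The resulting Lagrangian is embedded and exact, so it is unobstructed by Stokes' theorem. The same gluing also gives the immersed hyper-elliptic realizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Fang-Liu-Treumann-Zaslow \cite{FLTZ}, the equivariant mirror of a complete toric variety $X_\Sigma$ is the space $Y=T^*M_\bR=M_\bR\times N_\bR$ together with a conical Lagrangian $\Lambda_\Sigma$. Toric line bundles correspond to Lagrangian sections of $Y\to N_\bR$. In \cite{OS}, Oh-Suen showed that tautologically unobstructed multi-sections, suitably graded, are mirror to toric vector bundles. The weights of such a bundle are recorded by a \emph{tropical Lagrangian multi-section} $\bL^\trop$ \cite{Payne,Suen1}, which singles out a subset $\Lambda_{\bL^\trop}\subset\Lambda_\Sigma$. This led them to the \emph{Lagrangian realization problem}.

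\begin{question}
For which $\bL^\trop$ does some tautologically unobstructed Lagrangian multi-section $\bL$ satisfy $\bL^\infty\subset\Lambda^\infty_{\bL^\trop}$?
\end{question}

Their realization theorem \cite[Theorem 1.7]{OS} concerns $N$-generic 2-fold data in dimension 2, with $N\geq3$. It provides such an $\bL$ which is spin and graded, has double points only in degree 1, and has Betti numbers $1,N-3,0$ when it is embedded. The purpose of this paper is to give a simpler proof of that theorem. We obtain it in the following form.

\begin{theorem}[=Theorem \ref{thm:embedded}]\label{thm:intro}
Every $N$-generic 2-fold tropical Lagrangian multi-section over a complete 2-dimensional fan, with $N\geq 3$, is realized by an embedded, exact, spin, graded and tame 2-fold Lagrangian multi-section. This multi-section is tautologically unobstructed and has $b_0=1$, $b_1=N-3$, $b_2=0$.
\end{theorem}

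The detailed form of the realization theorem, \cite[Theorem 5.15]{OS}, also allows double points prescribed by a polynomial. We recover this as well.

\begin{theorem}[=Theorem \ref{thm:immersed}]
Under the same hypotheses, let $f$ be a real polynomial of degree $N-2$ with positive leading coefficient and no complex root of multiplicity above 2. Then there is a spin, graded, tame and tautologically unobstructed realization whose double points correspond bijectively to the double roots of $f$. All of them have degree 1.
\end{theorem}

As in \cite{OS}, we join a smoothing of the tropical data near infinity to a local model over a disk. The difficulty is to avoid double points over the annulus in between. In \cite[Sections 5.2--5.3]{OS} the model is a hyper-elliptic curve. One follows the zeros of its potential as the radius $r$ grows, bounds their drift, straightens them by a twist with prescribed decay, and estimates the twisted radial derivative. A cut-off interpolation is then analysed separately near the zeros and away from them. Unobstructedness comes from a transversality argument for moduli spaces of disks \cite[Section 4.1]{OS}.

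Two observations replace these steps. First, the interpolation need not be controlled. Any interpolation whose zeros stay simple on each circle loses all its critical points when it is multiplied by a sufficiently fast growing function of $r$ (Lemma \ref{lem:glue}). Second, there is a local model in closed form which is both exact and embedded (Lemma \ref{lem:inner}). The proof of Theorem \ref{thm:intro} therefore needs no series expansions and no moduli spaces. It is contained in Section \ref{sec:real}, and Section \ref{sec:immersed} adds the immersed case. We use only definitions from \cite{OS}. Its results on the mirror functor and on higher rank are neither used nor reproved.

\begin{remark}
The division into three regions, the matching of zeros by a circle diffeomorphism, the shrinking of the inner part, and the model and angle count of Section \ref{sec:immersed} are ideas of \cite{OS}. An exact version of the realization theorem is stated by Suen \cite[Theorem 1.5]{Suen2}, who refers to \cite{OS} for the sufficiency of $N\geq 3$ and proves its necessity for connected embedded realizations.

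Both observations above have origins in Legendrian topology. The rescaling is a version, for potentials, of the stretching that turns a Legendrian isotopy into a Lagrangian concordance; see Eliashberg-Gromov \cite[Lemma 4.2.5]{EG} and Chantraine \cite{Ch}. Condition (b) of Definition \ref{def:exp} says that Reeb chords lengthen with $r$, a criterion for embeddedness that appears in \cite[Lemma 4.9]{DR}. Exact fillings of $(2,n)$ torus links were constructed by Ekholm-Honda-K\'alm\'an \cite{EHK}. Treumann-Zaslow \cite[Section 2.3]{TZ} and Casals-Zaslow \cite[Section 7]{CZ} describe such fillings by two-valued functions vanishing on trivalent trees. Our local model is an explicit formula for one such function.
\end{remark}

\section{Preliminaries}

We fix notation and recall the definitions of \cite{OS} in dimension 2.

\subsection{Lagrangian multi-sections}

Let $x=(x_1,x_2)$ and $\xi=(\xi_1,\xi_2)$ be dual coordinates on $M_\bR$ and $N_\bR$. On $Y$ put
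$$\lambda=\sum\xi_j\,dx_j,\qquad\omega=d\lambda,\qquad\Omega=d(\xi_1+ix_1)\wedge d(\xi_2+ix_2).$$
We use polar coordinates $(r,\theta)$ on $N_\bR\setminus\{0\}$ with $\theta\in\bR$, so a function of $(r,\theta)$ may be multi-valued in $\xi$. Subscripts $r$ and $\theta$ denote partial derivatives.

A \emph{2-fold Lagrangian multi-section} $\bL$ is a Lagrangian immersion $(x,\xi):\tL\to Y$ with finitely many double points such that $\xi:\tL\to N_\bR$ is a branched double cover. All our covers are proper and have finitely many branch points, each modelled on $z\mapsto z^2$. The set $\bL^\infty$ consists of the limits of $(x,\xi/|\xi|)$ along sequences in $\tL$ with $|\xi|\to\infty$. Since $\lambda=d\langle x,\xi\rangle-\sum x_j\,d\xi_j$, the immersion is exact if and only if $\sum x_j\,d\xi_j$ is exact on $\tL$.

A \emph{grading} is a smooth function $\vartheta:\tL\to\bR$ with $\Omega|_{\tL}=e^{i\vartheta}\mathrm{vol}$. At a transverse double point, order the two sheets and choose unitary coordinates in which their tangent planes are $\bR^2$ and $e^{i\alpha_1}\bR\oplus e^{i\alpha_2}\bR$, with $\alpha_j\in(0,\pi)$. If the sheets have gradings $\vartheta_1,\vartheta_2$ there, the \emph{degree} is
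\begin{equation}\label{eq:deg}
(\alpha_1+\alpha_2+\vartheta_1-\vartheta_2)/\pi.
\end{equation}
The Floer complex $CF^\bullet(\bL)$ over the Novikov field $\bK$ is the sum of $H^\bullet(\tL;\bK)$ and the \emph{immersed sector}, which is spanned by the ordered double points; see \cite{AJ} and \cite[Section 3]{OS}. Holomorphic disks define an element $m_0\in CF^2(\bL)$. One calls $\bL$ \emph{tautologically unobstructed} if $0$ is a bounding cochain, that is, if $m_0=0$.

Tameness is the bounded geometry at infinity that confines holomorphic disks. We verify it for the flat metric in a strong form. We call $\bL$ \emph{tame} if, outside a disk, its two local branches $x(\xi)$ are bounded, have bounded derivatives of every order, and stay at least a fixed distance apart. For the conical metric of \cite{NZ}, see Remark \ref{rem:conical}.

\subsection{Tropical data}

Away from the origin, a 2-fold tropical Lagrangian multi-section $\bL^\trop$ over a complete fan $\Sigma$ has two branches $\varphi_\pm(r,\theta)$. They are continuous, and linear in $\xi$ on each sector lying over a cone of $\Sigma$. The shift $\theta\mapsto\theta+2\pi$ either exchanges them or fixes both. These are Cases (O) and (E) of \cite[Section 5.1]{OS}.

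A lift $\tau'$ of a cone $\tau$ is given by a branch over $\tau$. Its slope $m(\tau')\subset M_\bR$ is the set of linear functions that agree with this branch on $\tau$, a coset of $\tau^\perp$. Put
$$\Lambda_{\bL^\trop}=\bigcup_{\tau'}m(\tau')\times(-\tau),\qquad\Lambda^\infty_{\bL^\trop}=\Lambda_{\bL^\trop}\cap\{|\xi|=1\}.$$
We say that $\bL$ \emph{realizes} $\bL^\trop$ if $\bL^\infty\subset\Lambda^\infty_{\bL^\trop}$.

\begin{definition}
The multi-section $\bL^\trop$ is \emph{$N$-generic} if the graphs of $\varphi_+(1,\cdot)$ and $\varphi_-(1,\cdot)$ meet at exactly $N$ angles in $[0,2\pi)$, and are smooth and transverse there.
\end{definition}

To absorb the sign in $-\tau$, define $s^\trop$ and $h^\trop$ by
$$(s^\trop\pm h^\trop)(r,\theta)=-\varphi_\pm(r,\theta+\pi).$$
The functions $s^\trop\pm h^\trop$ have the slopes $m(\tau')$ on the cones $-\tau$, and $s^\trop$ is single-valued. In the $N$-generic case $h^\trop$ changes sign $N$ times in one turn, so $h^\trop(r,\theta+2\pi)=(-1)^Nh^\trop(r,\theta)$.

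\section{The realization theorem}\label{sec:real}

From now on $\bL^\trop$ is $N$-generic with $N\geq3$.

\subsection{Expanding functions}

Two graphs $x=ds\pm du$ meet exactly over the critical points of $u$. The following condition excludes critical points and is well suited to gluing.

\begin{definition}\label{def:exp}
A smooth function $u(r,\theta)$ is \emph{$N$-expanding} for $r\geq R$ if, on that region,
\begin{itemize}
\item[(a)] $u(r,\theta+2\pi)=(-1)^Nu(r,\theta)$, and each $u(r,\cdot)$ has exactly $N$ zeros in $[0,2\pi)$;
\item[(b)] $u\,u_r>0$ wherever $u_\theta=0$.
\end{itemize}
A \emph{local model} is a 2-fold Lagrangian multi-section whose sheets outside some disk are $x=\pm du$, with $u$ an $N$-expanding function.
\end{definition}

By (b), $du$ never vanishes, and the zeros of each $u(r,\cdot)$ are simple.

\subsection{The outer part}

Fix a smooth $\mu:\bR\to\bR$ with $\mu(t)=|t|$ for $|t|\geq1$. For each ray $\rho$ of $-\Sigma$, fix a non-zero linear function $t$ vanishing on $\rho$. Near $\rho$, each branch of $s^\trop$ or $h^\trop$ has the form $\ell+c|t|$, with $\ell$ linear and $c\in\bR$. Replace it by $\ell+c\mu(t)$ on the half-strip $|t|\leq1$ around $\rho$. Outside a large disk these half-strips are disjoint, and we obtain smooth functions $s$ and $h$ there.

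\begin{lemma}\label{lem:outer}
The function $h$ is $N$-expanding for large $r$. A 2-fold multi-section given by $x=ds\pm dh$ outside a disk is tame and realizes $\bL^\trop$.
\end{lemma}

\begin{proof}
Consider a half-strip on which $h^\trop=\ell+c|t|$ with $c\neq0$. Then $\ell|_\rho\neq0$ by genericity, so $|\ell|\to\infty$ along the half-strip. The functions $h^\trop$, $h$ and $rh_r=\ell+ct\mu'(t)$ differ from $\ell$ by bounded amounts there. For large $r$ they are therefore non-zero and of the same sign. Off these half-strips we have $h=h^\trop$, so $rh_r=h$, and the zeros are the $N$ simple zeros of $h^\trop$. This proves (a) and (b).

Off all the half-strips, $ds\pm dh$ is a constant $m(\sigma')$ on each 2-dimensional cone $-\sigma$. On the half-strip around $\rho=-\tau$, it takes values in a line $m(\tau')$, because $dt\in\tau^\perp$, and $\xi/|\xi|$ tends to the direction of $\rho$. This gives the asymptotic condition.

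The maps $ds\pm dh$ and their derivatives are bounded by construction. On a half-strip with $c\ne0$, the restriction of $dh$ to the direction $\rho$ is a non-zero constant. Elsewhere $dh$ takes finitely many values, all non-zero. So $|dh|$ is bounded away from $0$, which proves tameness.
\end{proof}

\subsection{The inner part: an exact local model}

Let $P$ be the Chebyshev polynomial of degree $N-2\geq 1$. We use only that it has $N-2$ simple roots $t_j\in(-1,1)$ and that $|P|\leq1$ on $[-1,1]$. From $P'/P=\sum_j(t-t_j)^{-1}$ we get
\begin{equation}\label{eq:P}
tP(t)P'(t)>0\quad\text{for }|t|\geq1.
\end{equation}
Define
$$\tL=\{(\xi,z)\in N_\bR\times\bC:z^2=\xi_2+iP(\xi_1)\},\qquad u=\tfrac23\re z^3.$$
The map $\xi\mapsto\xi_2+iP(\xi_1)$ is a local diffeomorphism at each of its zeros $(t_j,0)$. Hence $\tL$ is a smooth double cover of $N_\bR$ with $N-2$ simple branch points. Writing $z=a+ib$, we have
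$$\xi_2=a^2-b^2,\qquad P(\xi_1)=2ab,\qquad u=\tfrac23a(a^2-3b^2).$$
Moreover $du=\re\big(z\,d(z^2)\big)=x_1\,d\xi_1+x_2\,d\xi_2$ on all of $\tL$, where
$$x_1=-bP'(\xi_1),\qquad x_2=a.$$

\begin{lemma}\label{lem:inner}
The map $(x,\xi):\tL\to Y$ is an exact Lagrangian embedding, and each branch of $u$ is $N$-expanding for $r\geq2$. In particular, this map is a local model.
\end{lemma}

\begin{proof}
We can recover $z$ smoothly from $(x,\xi)$. Indeed $a=x_2$, while $b=P(\xi_1)/(2x_2)$ where $x_2\neq0$, and $b=-x_1/P'(\xi_1)$ where $P'(\xi_1)\neq0$. One of these formulas always applies, since $x_2=0$ forces $P(\xi_1)=0$. Thus our proper map is an embedding. It is exact Lagrangian because $\sum x_j\,d\xi_j=du$. The involution $z\mapsto-z$ changes the signs of $u$ and $x$. By injectivity, $x\neq0$ wherever $z\neq0$.

Now let $r\geq2$. The circle of radius $r$ encloses all $N-2$ branch points, so one turn multiplies $u$ by $(-1)^N$. On this circle $u=0$ exactly when $\arg z^2\in\{\pi,\pm\pi/3\}$. The zeros are therefore the points on the half-lines $\{\xi_1=t_j,\ \xi_2\leq0\}$ and on the graph $\sqrt3\,\xi_2=|P(\xi_1)|$. Each half-line meets the circle once. The graph meets it twice, since $\xi_1^2+P(\xi_1)^2/3$ is less than $4$ on $[-1,1]$ and, by \eqref{eq:P}, increases strictly to infinity as $\xi_1$ moves away from this interval on either side. This gives $N$ zeros and proves (a).

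For (b), suppose that $u_\theta=0$. Then $x=c\xi$ with $c\neq0$, and $u_r=cr$. After replacing $z$ by $-z$ we may assume $c>0$, and we must show $u>0$. We have $a=c\xi_2=c(a^2-b^2)$, and $a\neq0$ because $z\neq0$. If $a<0$, then $a^2<b^2$, and so $u>0$. If $a>0$, then $\xi_2>0$ and
$$\xi_1P(\xi_1)P'(\xi_1)=-2a\xi_1x_1=-2ac\,\xi_1^2\leq0.$$
By \eqref{eq:P} we get $|\xi_1|<1$, hence $|P(\xi_1)|\leq1<\xi_2$. It follows that $|\arg z|<\pi/8$, and again $u>0$.
\end{proof}

\subsection{The annular part: radial rescaling}

\begin{lemma}\label{lem:glue}
Let $u$ and $h$ be $N$-expanding for $r\geq R$. Then there are $\varepsilon>0$ and a function $F$, $N$-expanding for $r\geq R$, such that $F=\varepsilon u$ for $r\leq R+1$ and $F=h$ for $r\geq R+4$.
\end{lemma}

\begin{proof}
Let $\cG$ be the set of smooth functions $g(\theta)$ with $g(\theta+2\pi)=(-1)^Ng(\theta)$ that have exactly $N$ zeros in $[0,2\pi)$, all simple. We first join any $g_0,g_1\in\cG$ by a path in $\cG$. List their zeros in increasing order as $(p_j)_{j\in\bZ}$ and $(q_j)_{j\in\bZ}$, with $g_0'(p_0)>0$ and $g_1'(q_0)>0$. Choose an increasing diffeomorphism $\beta$ of $\bR$ that commutes with translation by $2\pi$ and sends each $q_j$ to $p_j$. The path $g_0\circ((1-t)\,\mathrm{id}+t\beta)$ leads from $g_0$ to $g_0\circ\beta$. The latter has the same zeros and signs as $g_1$, so the straight segment from it to $g_1$ lies in $\cG$.

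Use such a path to pass from the family $u(r,\cdot)$ to the family $h(r,\cdot)$, and reparametrize so as to be stationary near the junctions. We obtain a smooth function $G(r,\theta)$ with every $G(r,\cdot)\in\cG$, equal to $u$ for $r\leq R+2$ and to $h$ for $r\geq R+3$.

The set $\{G_\theta=0,\ R+2\leq r\leq R+3\}$ is compact modulo $2\pi$, and $G$ has no zero on it. So $|G_r/G|<K$ on this set, for some constant $K$. Choose a smooth non-decreasing function $k(r)$ that is constant for $r\leq R+1$, vanishes for $r\geq R+4$, and has $k'\geq K$ on $[R+2,R+3]$. Put
$$F=e^{k(r)}G,\qquad\varepsilon=e^{k(R)}.$$
Then (a) is clear. Wherever $F_\theta=0$ we have $G_\theta=0$ and
$$F_r/F=k'+G_r/G>0.$$
This holds on $[R+2,R+3]$ by the choice of $K$, and elsewhere by (b) for $u$ and $h$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $(x^0,\xi):\tL\to Y$ be a local model. Then $\bL^\trop$ is realized by a spin, graded and tame multi-section $\bL=(x,\xi):\tL\to Y$ with the same domain and projection. For some $\varepsilon>0$, we have $x=\varepsilon x^0$ over a disk outside which neither immersion has double points. If the model is exact, then so is $\bL$.
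\end{proposition}

\begin{proof}
Choose $R$ so large that, for $r\geq R$, the sheets of the model are $x^0=\pm du$ and both $u$ and the function $h$ of Lemma \ref{lem:outer} are $N$-expanding. Take $F$ and $\varepsilon$ from Lemma \ref{lem:glue}. Let $\chi(r)$ be smooth, equal to $0$ for $r\leq R+1$ and to $1$ for $r\geq R+4$. Set
$$x=\begin{cases}\varepsilon x^0&\text{for }r\leq R+1,\\ d(\chi s\pm F)&\text{for }r\geq R,\text{ on the sheet where }x^0=\pm du.\end{cases}$$
This is well defined, because the formulas agree on the overlap and one turn multiplies both $u$ and $F$ by $(-1)^N$. It is a Lagrangian immersion. It has no double points over $r\geq R$, where $dF\neq0$. By Lemma \ref{lem:outer} it is tame and realizes $\bL^\trop$. The form $\sum(x_j-\varepsilon x_j^0)\,d\xi_j$ is the differential of $\chi s\pm(F-\varepsilon u)$, extended by zero, so exactness is preserved.

The branched cover $\tL$ inherits an orientation from $N_\bR$, and an oriented surface is spin. Away from the ramification points, $\bL$ is locally a graph with symmetric derivative $H=\partial x/\partial\xi$, and $\Omega|_{\tL}=\det(1+iH)\,d\xi_1\wedge d\xi_2$. Hence
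\begin{equation}\label{eq:grading}
\vartheta=\operatorname{tr}\arctan H
\end{equation}
is a grading there. A small disk around a ramification point has some grading, which differs from $\vartheta$ by a constant in $2\pi\bZ$ on the connected punctured disk. So $\vartheta$ extends to a grading of $\tL$.
\end{proof}

We can now prove the realization theorem.

\begin{theorem}\label{thm:embedded}
The tropical multi-section $\bL^\trop$ is realized by an embedded, exact, spin, graded and tame 2-fold Lagrangian multi-section $\bL$. It is tautologically unobstructed, and $b_0(\bL)=1$, $b_1(\bL)=N-3$, $b_2(\bL)=0$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:main} to the model of Lemma \ref{lem:inner}. As $\bL$ is embedded and exact, every disk with boundary on it has zero symplectic area by Stokes' theorem. So $\bL$ bounds no non-constant holomorphic disk, for any almost complex structure tamed by $\omega$, and $m_0=0$.

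The surface $\tL$ is a double cover of the plane with $N-2\geq1$ simple branch points. It is therefore connected and non-compact, with Euler characteristic $2-(N-2)$. This gives the Betti numbers.
\end{proof}

\begin{remark}\label{rem:conical}
For the conical metric of \cite{NZ} one uses tame perturbations supported near infinity. Every $\bL$ in Proposition \ref{prop:main} has explicit ones. For large $T$, choose a smooth $\kappa(r)>0$ that equals $r$ for $r\leq T$, is eventually constant, and satisfies $0\leq q\leq 1$, where $q=r\kappa'/\kappa$. On $r\geq T$, replace $s$ and $h$ by $\frac r\kappa s(\kappa,\theta)$ and $\frac r\kappa h(\kappa,\theta)$. The radial derivative of the latter is $(1-q)h/\kappa+qh_r$, evaluated at $(\kappa,\theta)$. So (b) persists and no double point is created. The new potentials are eventually homogeneous of degree one, so near infinity the perturbed Lagrangian is the cone over a compact smooth Legendrian.
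\end{remark}

\section{Immersed realizations}\label{sec:immersed}

To prescribe double points, we apply Proposition \ref{prop:main} to the hyper-elliptic curves used in \cite{OS}. Put $w=x_1-ix_2$ and $\zeta=\xi_1+i\xi_2$, so that $\sum x_j\,d\xi_j=\re(w\,d\zeta)$.

\begin{theorem}\label{thm:immersed}
Let $f\in\bR[\zeta]$ have degree $N-2$, positive leading coefficient, and no complex root of multiplicity above 2. Then $\bL^\trop$ is realized by a spin, graded, tame and tautologically unobstructed 2-fold multi-section $\bL$ which, for some $\varepsilon>0$, equals $\{w^2=\varepsilon^2f(\zeta)\}$ over a disk containing the roots. Its double points correspond bijectively to the double roots of $f$, and its immersed sector lies in degree 1. If $\bL$ is embedded, its Betti numbers are $1,N-3,0$.
\end{theorem}

\begin{proof}
Let $\tL$ be the normalization of the curve $w^2=f(\zeta)$. It is immersed in $Y$, with a simple branch point over each simple root of $f$ and a node over each double root. It is Lagrangian because $w\,d\zeta$ is closed on it.

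For large $r$ we have $\sqrt f=\zeta^{N/2-1}\sum_{j\geq0}c_j\zeta^{-j}$, with $c_j\in\bR$ and $c_0>0$. Let $u$ be the real part of the termwise primitive. For even $N$ the term $j=N/2$ contributes $c_j\log r$, so in all cases $u(r,\theta+2\pi)=(-1)^Nu(r,\theta)$. As $r\to\infty$,
$$r^{-N/2}(u,\ u_\theta,\ ru_r)\longrightarrow c_0\Big(\tfrac2N\cos\tfrac{N\theta}2,\ -\sin\tfrac{N\theta}2,\ \cos\tfrac{N\theta}2\Big)$$
uniformly in $\theta$. Thus a multiple of $u(r,\cdot)$ is $C^1$-close to $\cos(N\theta/2)$, which gives (a) for large $r$. Where $u_\theta=0$ this cosine is close to $\pm1$, which gives (b). So the curve is a local model, and Proposition \ref{prop:main} provides $\bL$.

At a node the two sheets have derivatives $\pm H$, where $H\neq0$ is the Hessian of a harmonic function. Its eigenvalues are $\pm\tan\gamma$ for some $\gamma\in(0,\pi/2)$. Both gradings vanish by \eqref{eq:grading}. In an orthonormal eigenbasis the tangent planes are $e^{i\gamma}\bR\oplus e^{-i\gamma}\bR$ and its complex conjugate. In either order the angles are $2\gamma$ and $\pi-2\gamma$, so the degree \eqref{eq:deg} is $1$.

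Since $\tL$ has no compact component, $H^2(\tL;\bK)=0$. Hence $CF^2(\bL)=0$, and so $m_0=0$. Finally, if $\bL$ is embedded then $f$ has $N-2$ simple roots, and the Betti numbers are computed as in Theorem \ref{thm:embedded}.
\end{proof}

\end{document}
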